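\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\frh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sh}{\mathsf h}
\newcommand{\sk}{\mathsf k}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ls}{\lesssim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
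\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt

\title{The time-dependent Hartree-Fock-Bogoliubov equations for bosons with form-bounded interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the time-dependent Hartree-Fock-Bogoliubov (HFB) equations for bosons are well-posed on all quasifree states of finite kinetic energy, in every dimension, assuming only that the pair potential is a form-bounded distribution whose relative lower bound in the two-body problem is less than one. This hypothesis is necessary and sufficient for the usual $H^1$-type space to be the energy space of the equations. Uniqueness is unconditional, and the energy is conserved. If the relative lower bound is zero, all solutions are global. The latter case includes Coulomb potentials of either sign, $L^{d/2}$-potentials, repulsive inverse-square potentials and delta shells. The theorem of Bach, Breteaux, Chen, Fr\"ohlich and Sigal required $d\le3$ and a pair potential in $W^{1,p}$ with $p>d$. Our proof uses no dispersive estimates.
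\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem for the \textit{Hartree-Fock-Bogoliubov (HFB) equations} of a Bose gas. We solve it in the energy space under a quadratic form condition on the interaction.

\subsection{The Bose Gas and the HFB Equations}

Consider bosons in $\R^d$, $d\ge1$, with one-particle Hamiltonian $h=-\Delta+V$ on $\frh:=L^2(\R^d)$ and pair potential $v$. Both $V$ and $v$ are real distributions, and $v$ is even. Our hypotheses are the following.
\begin{itemize}
\item[(a)] The form $\|\nabla f\|^2+\int V|f|^2$ on $C_c^\infty(\R^d)$ is closable, and it is bounded below by $c\|\nabla f\|^2-C\|f\|^2$ with $c>0$. Its closure defines $h$.
\item[(b)] One has $|\int v|f|^2|\le C\|f\|_{H^1}^2$ for $f\in C_c^\infty(\R^d)$. Moreover, for some $\kappa\in(0,1)$,
\begin{equation}\label{cond-b}
v(x-y)\ \ge\ -\kappa\,(h_x+h_y)-C
\end{equation}
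as forms on symmetric functions of $(x,y)$.
\end{itemize}
Condition (a) allows for traps. The distributions obeying the first inequality in (b) were characterized by Maz'ya and Verbitsky \cite{MV}. The constant in that inequality may be large.

A quasifree state of the gas is described by a triple $\rho=(\phi,\g,\s)$. It consists of the condensate wave function $\phi$, the density matrix $\g=\g^*$ of the remaining particles and the pairing function $\s=\s^T$, subject to
\begin{equation}\label{Gam}
\Gamma:=\begin{pmatrix}\g&\s\\ \bar\s&1+\bar\g\end{pmatrix}\ \ge\ 0 .
\end{equation}
We identify operators with their kernels; $\bar A$ and $A^T$ are the conjugate and the transpose of $A$. Put $\pi_\phi:=|\phi\ran\lan\phi|$, $\g^\phi:=\g+\pi_\phi$, $\s^\phi:=\s+\phi\otimes\phi$, and
\[
k[\s](x,y):=v(x-y)\s(x,y),\qquad b[\g]:=v*d(\g)+k[\g],\qquad d(\g)(x):=\g(x,x).
\]
With the abbreviations $b=b[\g^\phi]$ and $k=k[\s^\phi]$, the HFB equations read
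\begin{align}
i\dot\phi&=(h+b[\g])\phi+k\bar\phi,\label{hfb1}\\
i\dot\g&=[h+b,\g]+k\bar\s-\s\bar k,\label{hfb2}\\
i\dot\s&=(h+b)\s+\s(h+\bar b)+k+k\bar\g+\g k.\label{hfb3}
\end{align}

\subsection{Earlier Work}

Bach, Breteaux, Chen, Fr\"ohlich and Sigal \cite{BBCFS} derived \eqref{hfb1}--\eqref{hfb3} from the many-body problem. They proved global well-posedness in the space $X^1$ of triples with finite kinetic energy, for $d\le3$, infinitesimally $\Delta$-bounded $V$, and $v\in W^{1,p}$ with $p>d$. Such a $v$ is bounded and continuous. The first version of their paper allowed Coulomb singularities, but one of its estimates was incorrect. A proof for infinitesimally $\Delta$-bounded $v$ was announced in \cite{BBCFS2}; we are not aware that it has appeared.

For fermions, the Hartree-Fock equation was treated in \cite{CG,BDF}, and the equations with pairing and Coulomb interaction in \cite{HLLS} and by Benedikter, Sok and Solovej \cite{BSS}. Another line of work on the bosonic equations \cite{Ch,GM,CGMZ,CDGMZ,Hu} concerns regular potentials rescaled with the particle number $N$, and obtains bounds uniform in $N$ from dispersive estimates.

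\subsection{Summary of Main Results}

Under Conditions (a) and (b) we obtain the following results; see Theorem~\ref{thm:main} and Proposition~\ref{prop:opt}.
\begin{itemize}
\item \textit{Well-posedness.} Each state in $X^1$ launches a solution which is continuous in $X^1$, depends continuously on the state, and conserves particle number and energy. It is unique among solutions that are locally bounded in $X^1$.
\item \textit{Global existence.} The solution is global if $\kappa(1+3\cN)<1$, where $\cN$ is its particle number. If \eqref{cond-b} holds for every $\kappa>0$, all solutions are global.
\item \textit{Optimality.} If $h$ has form domain $H^1$, then (b) holds exactly when $X^1$ is the energy space. For $d\ge3$, the restriction on $\kappa\cN$ is sharp up to a constant factor.
\end{itemize}
In particular, the equations are globally well-posed for every infinitesimally $\Delta$-bounded $v$, since such potentials are infinitesimally form-bounded \cite[Thm.~X.18]{RS}. Further examples are $g\,\delta(|x|-1)$ in any dimension and $g\,\delta$ for $d=1$, with $g\in\R$. For $d\ge3$ one may take $v\in L^{d/2}+L^\infty$, or $v=g|x|^{-2}$ with $g>0$, or $v=\operatorname{div}F$ with $F\in L^d+L^\infty$.

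We only consider initial data obeying \eqref{Gam}, and we do not study higher regularity. Repulsive potentials that are not form-bounded lead to a different energy space and are not treated here.

\subsection{Method of Proof}

Under (b), the nonlinearity does not map $X^1$ into itself, and even $b$ may be an unbounded operator. The main problem is uniqueness. We write the state as the restriction of a pure state on a doubled space, and we measure the distance between two solutions by a functional invariant under Bogoliubov transformations. The resonant unbounded terms then cancel in the time derivative of this functional. The remaining terms still lose a derivative at fixed time, but we show that they are bounded after integration in time.

Several ingredients have a history. The description of pure quasifree states by symmetric contractions is classical \cite{Be}. The doubling goes back to \cite{AW} and was combined with the HFB equations in \cite{CDS}. Our distance is a relative of the counting functional of \cite{Pi}, and Lemma~\ref{lem:lin}(2) is an operator analogue of the superposition principle \cite[Ch.~8]{AGS}. Energy estimates were combined with decompositions in the time frequency by Molinet and Vento \cite{MoV}. Half time derivatives, with Carleson-type conditions on the coefficients, are familiar from parabolic problems \cite{Ka,AE}. The passage from uniqueness to conservation laws and continuity follows the scheme of \cite[Sect.~3.3]{Ca}.

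\subsection{Organization of the paper}

Section~\ref{sec:basic} contains the definitions and the main theorem. In Section~\ref{sec:coord} we prove that \eqref{Gam} is preserved and construct the doubled state. Section~\ref{sec:abs} gives an abstract uniqueness criterion, which is applied in Section~\ref{sec:uniq}. The proof of the theorem is completed in Section~\ref{sec:ex}. Optimality is proved in the Appendix.

\section{The HFB equations in the energy space}\label{sec:basic}

\paragraph{Definition of spaces.}
Adding a constant to $V$ only changes the phases of $\phi$ and $\s$. We may therefore assume that $h\ge1$ and that $C=0$ in \eqref{cond-b}. Let $M:=h^{1/2}$, and let $\frh^s$ be the scale of spaces with norms $\|M^sf\|$. By (a), $\frh^1\subset H^1$.

We write $\cL^1$ and $\cL^2$ for the trace class and the Hilbert-Schmidt class, and put $|A|_s:=\|M^sA\|_{\cL^2}$ for operators $A$ from any Hilbert space to $\frh^s$. Let $\cH^s$ be the scale of $h_x+h_y$ on $\cL^2\simeq\frh\otimes\frh$, so that
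\[
\|A\|_{\cH^1}^2=\|MA\|_{\cL^2}^2+\|AM\|_{\cL^2}^2,\qquad \cH^{-1}=M\cL^2+\cL^2M .
\]
For $j=0,1$, let $X^j$ be the real Banach space of triples
\[
(\phi,\g,\s)\in\frh^j\times M^{-j}\cL^1M^{-j}\times\cH^j,\qquad \g=\g^*,\quad \s=\s^T .
\]
If $\frh^1=H^1$, these are the spaces of \cite{BBCFS}. The elements of $X^1$ obeying \eqref{Gam} are called \textit{states}; they form the set $X^1_+$. Scalar products are antilinear in the first entry, and $A\ls B$ means $A\le CB$.

Let $W$ be multiplication by $v(x-y)$. Apply the first inequality in (b) in one variable, integrate over the other, and polarize. Together with \eqref{cond-b}, this gives
\begin{equation}\label{W}
\begin{aligned}
|\lan F,WG\ran|&\ls\min\big\{\|M_xF\|\|M_xG\|,\ \|M_yF\|\|M_yG\|\big\},\\
\lan F,WF\ran&\ge-\kappa\|F\|_{\cH^1}^2\qquad\text{if }F=F^T .
\end{aligned}
\end{equation}
The precise definitions of $k$ and $b$ are $k[\xi]:=W\xi$ and $\lan g,b[A]f\ran:=\cW(A,|f\ran\lan g|)$. Here $\cW$ is the bounded bilinear form on $M^{-1}\cL^1M^{-1}$ given by
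\[
\cW\big(|f_1\ran\lan g_1|,|f_2\ran\lan g_2|\big):=\lan g_1\otimes g_2,W(f_1\otimes f_2+f_2\otimes f_1)\ran .
\]
Thus $\cW(A,B)=\tr(b[A]B)=\cW(B,A)=\overline{\cW(A^*,B^*)}$. In particular, $\cW(A,A^*)$ is real.

\begin{lemma}\label{lem:bk}
The following estimates hold.
\begin{enumerate}
\item[(1)] $\|M^{-1}k[\xi]\|_{\cL^2}\ls\|M\xi\|_{\cL^2}$ and $\|k[\xi]M^{-1}\|_{\cL^2}\ls\|\xi M\|_{\cL^2}$.
\item[(2)] $|\cW(A_1B_1^*,A_2B_2^*)|\ls|B_1|_0|B_2|_1\big(|A_1|_0|A_2|_1+|A_1|_1|A_2|_0\big)$. On the right side one may exchange the indices $1,2$ of the operators, or the letters $A,B$.
\item[(3)] $\|b[A]M^{-1}\|+\|M^{-1}b[A]\|\ls\|MAM\|_{\cL^1}$. With $\mathfrak m(B):=\min\{\|MB\|_{\cL^1},\|BM\|_{\cL^1}\}$,
\[
|\cW(A,B)|\ls\|MAM\|_{\cL^1}\,\mathfrak m(B),\qquad\|M^{-1}b[B]M^{-1}\|\ls\mathfrak m(B).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is the first line of \eqref{W}. For (2), write $A_iB_i^*=\sum_n|A_ie_n\ran\lan B_ie_n|$ with an orthonormal basis $(e_n)$, and use \eqref{W} and the Cauchy-Schwarz inequality. By (2), $\cW$ is bounded as soon as three of the four factors are measured in $|\cdot|_1$. This gives the first bound in (3), and the others follow from $\cW(A,B)=\tr(b[A]B)$ and the symmetry of $\cW$.
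\end{proof}

Consequently, the right sides of \eqref{hfb1}--\eqref{hfb3} are bounded in $\frh^{-1}\times\cH^{-1}\times\cH^{-1}$ when $\rho$ is bounded in $X^1$.

\begin{definition}\label{def:sol}
A solution on an interval $I$ is a map $\rho\in C(I;X^0)$ which is locally bounded in $X^1$ and satisfies \eqref{hfb1}--\eqref{hfb3}, integrated in time, in $\frh^{-1}\times\cH^{-1}\times\cH^{-1}$.
\end{definition}

The particle number, the one-body energy and the energy are
\begin{gather*}
\cN:=\tr\g^\phi,\qquad\cT:=\tr(M\g^\phi M),\qquad\cE:=\cT+\cJ+\tfrac12\lan\s^\phi,W\s^\phi\ran,\\
\text{where}\quad\cJ:=\tfrac12\cW(\g^\phi,\g^\phi)-\tfrac12\cW(\pi_\phi,\pi_\phi).
\end{gather*}
If $\rho$ is a state, \eqref{Gam} also holds for $(\g^\phi,\s^\phi)$. Hence $\s^\phi=(\g^\phi)^{1/2}U(1+\overline{\g^\phi})^{1/2}$ with a contraction $U$. For $A:\frh^1\to\frh$ bounded and an orthogonal projection $Q=\bar Q$, it follows that
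\begin{equation}\label{sig}
\|A\s^\phi Q\|_{\cL^2}^2\le\big(1+\tr(Q\g^\phi)\big)\tr(A\g^\phi A^*).
\end{equation}
In particular, $\cT$ controls the $X^1$-norm of a state. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge1$, assume (a) and (b), and let $\rho_0\in X^1_+$.
\begin{enumerate}
\item[(i)] \textit{Positivity:} Every solution with initial value $\rho_0$ stays in $X^1_+$.
\item[(ii)] \textit{Unconditional uniqueness:} Two such solutions agree wherever both are defined.
\item[(iii)] \textit{Existence and conservation laws:} There is a solution on a maximal open interval $I\ni0$. It belongs to $C(I;X^1)$ and conserves $\cN$ and $\cE$. The interval contains $[-t_*,t_*]$, where $t_*>0$ depends only on an upper bound for $\cT(\rho_0)$. At a finite endpoint of $I$, $\cT(\rho_t)\to\infty$.
\item[(iv)] \textit{Continuous dependence:} Let $I'\subset I$ be a compact interval. If states $\rho_0^j$ converge to $\rho_0$ in $X^1$, the corresponding solutions exist on $I'$ for large $j$ and converge to $\rho$ in $C(I';X^1)$.
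\item[(v)] \textit{Global existence:} If $\kappa(1+3\cN(\rho_0))<1$, then $I=\R$ and $\sup_t\|\rho_t\|_{X^1}<\infty$. If \eqref{cond-b} holds for every $\kappa>0$, with $C=C_\kappa$, this conclusion holds for every state $\rho_0$.
\end{enumerate}
\end{theorem}

The next proposition explains in what sense the hypotheses are sharp.

\begin{proposition}\label{prop:opt}
Assume (a) with $\frh^1=H^1$, and let $v$ be any real even distribution.
\begin{enumerate}
\item[(1)] Condition (b) holds if and only if there are $c,C,N_0>0$ such that $c\cT-C\cN\le\cE\le C\cT$ for all states with $C_c^\infty$ kernels and $\cN\le N_0$.
\item[(2)] If $0\le v\in L^1_{\rm loc}$, then (b) holds if and only if $\cE$ is finite on $X^1_+$.
\item[(3)] Let $d\ge3$, $V=0$, $\kappa\in(0,1)$ and $v=-\frac\kappa2(d-2)^2|x|^{-2}$. Then (b) holds with this $\kappa$. There is $C_d$ such that, for each $N>C_d/\kappa$, some solution with $\cN=N$ blows up in finite time.
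\end{enumerate}
\end{proposition}

Lemma~\ref{lem:bk} and Sections~\ref{sec:coord}--\ref{sec:uniq} use only that $W$ is a Hermitian form obeying \eqref{W} and commuting with the exchange of $x$ and $y$, and that $h$ and $W$ commute with complex conjugation. By the last property, $t\mapsto\bar\rho_{-t}$ is a solution whenever $\rho$ is.

\section{Generalized One-particle Density Matrix and Purification}\label{sec:coord}

In this section we fix a solution on a compact interval and pass to coordinates in which it obeys a Riccati equation.

\paragraph{Notations.}
A curve in a Hilbert scale $(\cK^s)$ is called \textit{admissible} if it is bounded in $\cK^1$ and Lipschitz in $\cK^{-1}$. It is then continuous in $\cK^0$, weakly continuous in $\cK^1$, and differentiable almost everywhere in $\cK^{-1}$. The components of a solution are admissible in the scales $\frh^s$ and $\cH^s$.

The operator product is bounded from $\cH^1\times\cH^{\pm1}$ and from $\cH^{\pm1}\times\cH^1$ to $\cH^{\pm1}$, and the same is true for the action of operators on vectors. Hence products of admissible curves are admissible, their scalar products are Lipschitz, and the Leibniz rule holds in both cases. If $A$ is admissible and $(1+A)^{-1}$ is uniformly bounded, then $(1+A)^{-1}-1$ is admissible by the resolvent identity, with the usual derivative. These remarks justify the algebraic computations below. Differential equations are understood for almost every $t$.

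As in \cite[Sect.~3]{BBCFS}, Eqs.~\eqref{hfb2}--\eqref{hfb3} can be written as
\begin{equation}\label{Gam-eq}
i\dot\Gamma=\cA\Gamma-\Gamma\cA^*,\quad\cA:=\cA_0+K,\quad
\cA_0:=\begin{pmatrix}h+b&0\\0&-h-\bar b\end{pmatrix},\quad K:=\begin{pmatrix}0&k\\-\bar k&0\end{pmatrix}.
\end{equation}
Let $E:=1\oplus0$ and $\Sigma:=\Gamma+E$. The operator $\Sigma$ commutes with $(f,g)\mapsto(\bar g,\bar f)$. So $\Gamma\ge0$ implies both $\Sigma\ge E$ and $\Sigma\ge1-E$, and hence $\Sigma\ge\frac12$.

\begin{lemma}\label{lem:coord}
Suppose that $\Sigma\ge\frac14$ on an interval, and define $D=D^*$ and $Z=Z^T$ by
\[
\Theta:=1-\Sigma^{-1}=\begin{pmatrix}D&Z\\ \bar Z&\bar D\end{pmatrix}.
\]
Then $D$ and $Z$ are admissible, $D\le\g$, and $\Gamma\ge0$ is equivalent to $D\ge0$. With $L:=h+b+Z\bar k$,
\begin{align}
i\dot D&=LD-DL^*,\label{D-eq}\\
i\dot Z&=(h+b)Z+Z(h+\bar b)+k+Z\bar kZ-Dk\bar D.\label{Z-eq}
\end{align}
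\end{lemma}
\begin{proof}
The inequality $1-\Sigma^{-1}\le\Sigma-1$ gives $D\le\g$. Both $\Sigma\ge E$ and $E\Sigma^{-1}E\le E$ say that $\|E\Sigma^{-1/2}\|\le1$, which proves the equivalence. By \eqref{Gam-eq}, $i\dot\Sigma=[\cA_0,\Sigma]+K\Sigma+\Sigma K-K$. Multiplying by $\Sigma^{-1}$ on both sides, we get $i\dot\Theta=[\cA_0,\Theta]+K-\Theta K\Theta$. The first row of this equation is \eqref{D-eq}--\eqref{Z-eq}.
\end{proof}

By Lemma~\ref{lem:bk}(1), $Z\bar k=(ZM)(M^{-1}\bar k)$ is bounded. Thus $L:\frh^1\to\frh^{-1}$ is uniformly bounded, and
\begin{equation}\label{ImL}
|\im\lan f,Lf\ran|\ls\|f\|^2 .
\end{equation}
We do not know that $L$ generates a propagator on $\frh^1$. The following lemma is a substitute.

\begin{lemma}\label{lem:lin}
Let $L_t:\frh^1\to\frh^{-1}$, $t\in[0,T]$, be uniformly bounded and weakly measurable, and assume \eqref{ImL}. Let $D=D^*$ be an admissible solution of \eqref{D-eq} with $D_0\ge0$.
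\begin{enumerate}
\item[(1)] Then $D_t\ge0$ for all $t$.
\item[(2)] If $\tr(MD_tM)$ is bounded, there is a curve $\chi$ in $\cL^2$, admissible for the norms $|\cdot|_s$, such that $i\dot\chi=L\chi$, $\chi_0=D_0^{1/2}$ and $\chi\chi^*=D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $N:=D\,1_{(-\infty,0)}(D)$ and $F:=\frac12\|N\|_{\cL^2}^2$. As a function of $D$, $F$ is half the squared distance to the positive cone. It is convex with gradient $N$, so
\[
\lan N_s,D_t-D_s\ran\le F_t-F_s\le\lan N_t,D_t-D_s\ran .
\]
Since $\|N\|_{\cH^1}\le\|D\|_{\cH^1}$, $F$ is Lipschitz and $\dot F=\lan N,\dot D\ran$. In terms of the eigenvalues $\lambda_j$ and eigenvectors $e_j$ of $D$,
\[
\dot F=2\sum_{\lambda_j<0}\lambda_j^2\,\im\lan e_j,Le_j\ran\ls F .
\]
As $F_0=0$, Gr\"onwall's lemma gives $F=0$.

(2) Put $P_n:=1_{[0,n]}(h)$, $D_n:=P_nDP_n+\frac1n$ and $L_n:=P_nLDP_nD_n^{-1}$. For each $n$, $L_n$ is uniformly bounded on $\frh$, and $i\dot D_n=L_nD_n-D_nL_n^*$. Let $\chi_n$ be the bounded operator solving $i\dot\chi_n=L_n\chi_n$ with $\chi_n(0)=D_n(0)^{1/2}$. By uniqueness for linear ODEs, $\chi_n\chi_n^*=D_n$.

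Define $\tilde\chi_n:=DP_nD_n^{-1}\chi_n$ and $Y:=P_nD^{1/2}$. Then
\[
i\dot\chi_n=P_nL\tilde\chi_n,\qquad\tilde\chi_n\tilde\chi_n^*=D^{1/2}Y^*(YY^*+\tfrac1n)^{-1}YD^{1/2}\le D .
\]
Hence $|\tilde\chi_n|_1$ and $|\dot\chi_n|_{-1}$ are bounded uniformly in $n$ and $t$. Moreover,
\[
\chi_n-\tilde\chi_n=\tfrac1nD_n^{-1}\chi_n-(1-P_n)\tilde\chi_n ,
\]
and both terms have operator norm $O(n^{-1/2})$. By the Arzel\`a-Ascoli theorem, a subsequence of $\chi_n(t)$ converges in the weak operator topology, for every $t$, to some $\chi_t$. Then $M\tilde\chi_n(t)\to M\chi_t$ weakly in $\cL^2$. Passing to the limit in the integrated equation, we find that $\chi$ is admissible, $i\dot\chi=L\chi$ and $\chi_0=D_0^{1/2}$. Finally, (1) applied to $\pm(D-\chi\chi^*)$ shows that $\chi\chi^*=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) {[Positivity]}]
The set of times at which $\Gamma\ge0$ is closed. Near any of its points we have $\Sigma\ge\frac14$, so it is also open, by Lemma~\ref{lem:coord}, Lemma~\ref{lem:lin}(1) and time reversal.
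\end{proof}

For a solution in $X^1_+$ on $[0,T]$ we have $0\le D\le\g$, so Lemma~\ref{lem:lin}(2) provides $\chi$. We equip $\frh\oplus\frh$ with the weight $M\oplus1$, and define the scales on this space accordingly. Set
\[
\sZ:=\begin{pmatrix}Z&\chi\\ \chi^T&0\end{pmatrix},\qquad\sh:=(h+b)\oplus0,\qquad\sk:=k\oplus(-\chi^T\bar k\chi),\qquad\sL:=\sh+\sZ\bar\sk .
\]

\begin{proposition}\label{prop:pur}
We have $\sup_t\|\sZ_t\|<1$. Let $\sG:=(1-\sZ\bar\sZ)^{-1}$ and $\sS:=\sG\sZ=\sZ\bar\sG$. Then $\sZ$, $\sG-1$ and $\sS$ are admissible, $\sG_{11}=1+\g$, $\sS_{11}=\s$, and
\begin{equation}\label{Ric}
i\dot\sZ=\sh\sZ+\sZ\bar\sh+\sk+\sZ\bar\sk\sZ,\qquad i\dot\sG=\sL^*\sG-\sG\sL .
\end{equation}
\end{proposition}
\begin{proof}
Consider $\big(\begin{smallmatrix}1&-\sZ\\-\bar\sZ&1\end{smallmatrix}\big)$ on four copies of $\frh$. Exchanging the second and third copies turns it into
\[
\begin{pmatrix}1&-X\\0&1\end{pmatrix}\begin{pmatrix}\Sigma^{-1}&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-X^*&1\end{pmatrix},\qquad X:=\begin{pmatrix}0&\chi\\ \bar\chi&0\end{pmatrix},
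\]
because $\chi\chi^*=D$. It is therefore uniformly positive, which means that $\sup_t\|\sZ_t\|<1$. In this ordering, its inverse has upper left block $\Sigma$. In the original ordering, the inverse is $\big(\begin{smallmatrix}\sG&\sS\\ \bar\sS&\bar\sG\end{smallmatrix}\big)$. This identifies $\sG_{11}$ and $\sS_{11}$.

The blocks of the first equation in \eqref{Ric} are \eqref{Z-eq}, $i\dot\chi=L\chi$, its transpose, and $0=0$. That equation implies $i\partial_t\sG^{-1}=\sL\sG^{-1}-\sG^{-1}\sL^*$, which gives the second one.
\end{proof}

\section{A Uniqueness Criterion}\label{sec:abs}

Let $\bH\ge c>0$ be a self-adjoint operator on a separable Hilbert space $\cK^0$, and let $\cK^s$ be its scale, with norms $\|y\|_s=\|\bH^{s/2}y\|$. Let $z$ be an admissible curve on $[0,T]$ in some scale of this kind, and put
\[
\om(t,s):=\|z_t-z_s\|_0 .
\]
We are given real-linear maps $R_t$, $U_t$ and symmetric \textit{complex-bilinear} forms $B_t$ such that, uniformly in $s,t\in[0,T]$ and $y,y'\in\cK^1$,
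\begin{align}
\|R_ty\|_0&\ls\|y\|_1,&\|(R_t-R_s)y\|_{-1}&\ls\om(t,s)\|y\|_1,\label{R}\\
\|U_ty\|_{-1}&\ls\|y\|_{-1},&\|(U_t-U_s)y\|_{-1}&\ls\om(t,s)\|y\|_0,\label{U}\\
|B_t(y,y')|&\ls\|y\|_0\|y'\|_1,&|(B_t-B_s)(y,y)|&\ls\om(t,s)\|y\|_0\|y\|_1.\label{B}
\end{align}

\begin{proposition}\label{prop:abs}
Let $x$ be an admissible curve in $(\cK^s)$ on $[0,T]$ with $x(0)=0$. Let $\cD$ be a Lipschitz function with $\|x\|_0^2\ls\cD\ls\|x\|_0^2$. Assume that
\begin{gather}
\|i\dot x-\bH x-R_tx\|_{-1}\ls\|x\|_0,\label{H1}\\
\dot\cD\le C\|x\|_0^2+\re\lan U_tx,x\ran+\re B_t(x,x).\label{H2}
\end{gather}
Then $x=0$.
\end{proposition}

We first prove three lemmata. Extend $z,R,U,B$ to $t\in\R$ by their values at the endpoints. We write $L^2\cK^s$ and $H^r\cK^s$ for $L^2(\R;\cK^s)$ and $H^r(\R;\cK^s)$, $\tau:=i\partial_t$, and $\cM$ for the uncentered Hardy-Littlewood maximal operator on $\R$.

\begin{lemma}\label{lem:car}
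For every nonnegative $m\in L^2(\R)$,
\[
\int_0^\infty\!\!\int_\R\om(t,t+\ell)^2\Big(\inf_{[t,t+\ell]}m\Big)^2\,\frac{dt\,d\ell}{\ell^2}\ls\|m\|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
Let $P_\ell$ be the spectral projection onto $[0,1/\ell]$ of the operator defining the scale of $z$, and $Q_\ell:=1-P_\ell$. Then
\[
\tfrac13\om(t,t+\ell)^2\le\|Q_\ell z_t\|_0^2+\|Q_\ell z_{t+\ell}\|_0^2+\ell\int_t^{t+\ell}\|P_\ell\dot z_r\|_0^2\,dr .
\]
In the three terms, bound the infimum by $m(t)$, $m(t+\ell)$ and $m(r)$, respectively. The double integral is then at most
\[
3\int_\R m(r)^2\int_0^\infty\big(2\ell^{-2}\|Q_\ell z_r\|_0^2+\|P_\ell\dot z_r\|_0^2\big)\,d\ell\,dr .
\]
By the spectral theorem, the inner integral equals $2\|z_r\|_1^2+\|\dot z_r\|_{-1}^2$, which is bounded.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $j\in\{0,1\}$, and let $A_t$ be real-linear with $\|A_ty\|_{-1}\ls\|y\|_{j-1}$ and $\|(A_t-A_s)y\|_{-1}\ls\om(t,s)\|y\|_j$. Then
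\[
\|Ay\|_{H^{1/2}\cK^{-1}}\ls\|y\|_{H^{1/2}\cK^{j-1}}+\|y\|_{L^2\cK^j}.
\]
\end{lemma}
\begin{proof}
The bound in $L^2\cK^{-1}$ is clear. It remains to estimate the increments of $Ay$ in $L^2(\ell^{-2}dt\,d\ell;\cK^{-1})$. With $y^\ell(t):=\ell^{-1}\int_t^{t+\ell}y$, the increment $A_{t+\ell}y(t+\ell)-A_ty(t)$ equals
\[
A_{t+\ell}\big(y(t+\ell)-y^\ell(t)\big)+A_t\big(y^\ell(t)-y(t)\big)+(A_{t+\ell}-A_t)y^\ell(t).
\]
The first two brackets are obtained from $y$ by Fourier multipliers of size $O(\min\{1,\ell|\tau|\})$, and $\int_0^\infty\min\{1,\ell|\tau|\}^2\ell^{-2}d\ell=2|\tau|$. These terms are thus controlled by $\|y\|_{H^{1/2}\cK^{j-1}}$. For the third one, use $\|y^\ell(t)\|_j\le\inf_{[t,t+\ell]}\cM\|y\|_j$, Lemma~\ref{lem:car} and the maximal inequality.
\end{proof}

Let $\Pi$ be the joint spectral projection of $(\tau,\bH)$ onto the set $\{\bH/2\le\tau\le2\bH\}$.

\begin{lemma}\label{lem:nonres}
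If $f=\Pi f\in L^2\cK^1$, then $\big|\int B_t(f(t),f(t))\,dt\big|\ls\|f\|_{L^2\cK^0}^2$.
\end{lemma}
\begin{proof}
By density we may assume that the time frequencies of $f$ lie in a compact subset of $(0,\infty)$. Put $f_\ell:=e^{-\ell\tau}f$. For $a>0$ we have
\[
\int_0^\infty\big(e^{-\ell a}-e^{-(1-i)\ell a}\big)\frac{d\ell}\ell=\log(1-i).
\]
Insert the Fourier representation of $f$ in both entries of $B_t$, and let $a$ be the sum of the two frequencies. As $B_t$ is complex-bilinear,
\[
\log(1-i)\,B_t(f(t),f(t))=\int_0^\infty\Big(B_t\big(f_\ell(t),f_\ell(t)\big)-B_t\big(f_\ell(t-\ell),f_\ell(t-\ell)\big)\Big)\frac{d\ell}\ell .
\]
The $L^1(dt)$-norm of the bracket is $O(\ell e^{-c\ell})$. We may therefore integrate in $t$ and shift $t$ by $\ell$ in the second term. By \eqref{B},
\[
\Big|\int B_t(f,f)\,dt\Big|\ls\Big(\iint\|f_\ell(t)\|_1^2\,dt\,d\ell\Big)^{1/2}\Big(\iint\om(t,t+\ell)^2\|f_\ell(t)\|_0^2\,\frac{dt\,d\ell}{\ell^2}\Big)^{1/2}.
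\]
The first double integral equals $\lan f,\frac{\bH}{2\tau}f\ran\le\|f\|_{L^2\cK^0}^2$. Since $f_\ell=e^{-\ell|\tau|}f$ is the Poisson integral of $f$, we have $\|f_\ell(t)\|_0\ls\inf_{[t,t+\ell]}\cM\|f\|_0$. Lemma~\ref{lem:car} bounds the second double integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
Fix $T'\in(0,T)$ and a smooth real function $\theta$ which equals $1$ on $[0,T']$ and $0$ near $T$. For $\mu\ge1$, let $y:=e^{-\mu t}\theta x$, extended by zero to $\R$. Since $x(0)=0$, we have $y\in L^2\cK^1\cap H^1\cK^{-1}\subset H^{1/2}\cK^0$. Put
\[
\nu:=\|y\|_{L^2\cK^0}+e^{-\mu T'}.
\]
All constants below are independent of $\mu$. By \eqref{H1},
\begin{equation}\label{y-eq}
(\tau+i\mu-\bH)y=Ry+F,\qquad\|F\|_{L^2\cK^{-1}}\ls\nu .
\end{equation}

Split $y=f+g$ with $f:=\Pi y$, and let $\|g\|_*:=\|(|\tau|+\bH)^{1/2}g\|_{L^2\cK^0}$. By the definition of $\Pi$,
\begin{equation}\label{f-bd}
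\|f\|_{H^{-1/2}\cK^1}+\|f\|_{H^{1/2}\cK^{-1}}\ls\nu ,
\end{equation}
while $|\tau-\bH|\ge\frac13(|\tau|+\bH)$ on the range of $1-\Pi$. Pair \eqref{y-eq} with $\tilde g:=\operatorname{sgn}(\tau-\bH)g$ and take real parts. The term with $i\mu$ drops out, and we obtain
\[
\tfrac13\|g\|_*^2\le\re\lan\tilde g,F+Rg\ran+\re\lan R^\dagger\tilde g,f\ran ,
\]
where $R_t^\dagger$ is the adjoint of $R_t$ for $\re\lan\cdot,\cdot\ran$. The first term is $\ls\nu\|g\|_*$, since $\|\tilde g\|_{L^2\cK^0}\le\nu$ and $\|Rg\|_{L^2\cK^0}\ls\|g\|_*$. By \eqref{R}, Lemma~\ref{lem:mult} applies to $R^\dagger$ with $j=1$. Together with \eqref{f-bd}, it shows that the second term is also $\ls\nu\|g\|_*$. Hence $\|g\|_*\ls\nu$, and \eqref{f-bd} holds for $y$ as well as for $f$.

Lemma~\ref{lem:mult} with $j=0$ now gives
\[
\Big|\int\lan U_ty,y\ran\,dt\Big|\le\|Uy\|_{H^{1/2}\cK^{-1}}\|y\|_{H^{-1/2}\cK^1}\ls\nu^2 .
\]
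Since $B_t(y,y)=B_t(f,f)+B_t(y+f,g)$, Lemma~\ref{lem:nonres} and \eqref{B} give $|\int B_t(y,y)\,dt|\ls\nu^2$. Integrating by parts and using \eqref{H2}, we conclude that
\[
\mu\|y\|_{L^2\cK^0}^2\ls2\mu\int_0^Te^{-2\mu t}\theta^2\cD\,dt=\int_0^Te^{-2\mu t}\big(\theta^2\dot\cD+2\theta\dot\theta\cD\big)dt\ls\nu^2 .
\]
For large $\mu$ this forces $\|y\|_{L^2\cK^0}\le e^{-\mu T'}$. Letting $\mu\to\infty$, we get $x=0$ on $[0,T']$.
\end{proof}

\section{Uniqueness of Solutions to the HFB Equations}\label{sec:uniq}

We now verify the hypotheses of Proposition~\ref{prop:abs}. Let $\rho$ and $\rho'$ be solutions on $[0,T]$ with the same initial state. Objects attached to $\rho'$ carry a prime, and $\delta A:=A-A'$. Constants may depend on the $X^1$-bounds of both solutions.

\paragraph{Notations.}
Let $\cL^2_{\rm sym}$ be the space of symmetric kernels, and set
\begin{gather*}
\cK^0:=\cL^2_{\rm sym}\oplus\cL^2\oplus\frh,\qquad\bH(y_1,y_2,y_3):=\big((h_x+h_y+W)y_1,\ hy_2,\ hy_3\big),\\
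u:=\delta\phi,\qquad x:=(\delta Z,\delta\chi,u),\qquad z:=(Z,\chi,\phi,Z',\chi',\phi').
\end{gather*}
By \eqref{W}, the form sum $\bH$ is self-adjoint and strictly positive. For $s=0,\pm1$, $\|y\|_s$ is equivalent to $\|y_1\|_{\cH^s}+|y_2|_s+\|M^sy_3\|$. The curves $x$ and $z$ are admissible, and $x(0)=0$.

To $y\in\cK^s$ we associate the matrix $\sy:=\big(\begin{smallmatrix}y_1&y_2\\y_2^T&0\end{smallmatrix}\big)$, so that $\|\sy\|_{\cH^s}\ls\|y\|_s$ and $\sx=\delta\sZ$. We call $A$ a \textit{coefficient} if it is bounded in $\cH^1$ and $\|A_t-A_s\|_{\cL^2}\ls\om(t,s)$. The curves $\sZ,\sG-1,\sS,D,\g,\s$, their primed versions, their blocks and their conjugates are coefficients, and so are sums and products of these.

The resolvent identity gives
\begin{equation}\label{dS}
\delta\sS=\sG\sx\bar\sG'+\sS\bar\sx\sS',\qquad\delta\sG=\sG\sx\bar\sS'+\sS\bar\sx\sG' .
\end{equation}
Define
\[
\varphi:=\tfrac12(\phi+\phi'),\qquad p:=|\varphi\ran\lan u|,\qquad r:=\tfrac12(\sS\bar\sx\sG'+\sS'\bar\sx\sG)_{11},\qquad q:=r+p .
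\]
Then $\delta\pi_\phi=p+p^*$ and $\delta(\phi\otimes\phi)=u\otimes\varphi+\varphi\otimes u$. As $\delta\sG$ is self-adjoint, $\delta\g^\phi=q+q^*$. For $n:=b[\pi_\phi]\phi$ we have
\begin{equation}\label{dn}
\delta n=b[p+p^*]\varphi+\tfrac12b[\pi_\phi+\pi_{\phi'}]u .
\end{equation}
Note that $\|Mp\|_{\cL^1}+\|Mq\|_{\cL^1}\ls\|x\|_0$. By \eqref{dS}, $\delta\s^\phi-\delta Z$ is a sum of terms $\xi$, each of which satisfies $\min\{\|M\xi\|_{\cL^2},\|\xi M\|_{\cL^2}\}\ls\|x\|_0$. Lemma~\ref{lem:bk} therefore yields
\begin{equation}\label{small}
\|M^{-1}\delta b\,M^{-1}\|+\|M^{-1}\delta n\|+\|\delta k-k[\delta Z]\|_{\cH^{-1}}\ls\|x\|_0 .
\end{equation}

\begin{lemma}\label{lem:eq}
Estimate \eqref{H1} holds with maps $R_t$ obeying \eqref{R}.
\end{lemma}
\begin{proof}
With $k_y:=k[y_1]$, put
\[
R_ty:=\big(Z\bar k_yZ-Dk_y\bar D,\ \ Z\bar k_y\chi,\ \ k_y\bar\phi\big).
\]
Both $M^{-1}k_y$ and $k_yM^{-1}$ have $\cL^2$-norm $\ls\|y\|_1$. Hence the first two components are bounded in $\cL^2$ as soon as one of the two outer factors carries a weight $M$. For the third, $\|k_y\bar\phi\|\ls\|y\|_1\|M\phi\|$ and $\|M^{-1}k_y\bar\phi\|\ls\|y\|_1\|\phi\|$. This proves \eqref{R}.

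Now take differences in \eqref{Z-eq}, in $i\dot\chi=L\chi$, and in $i\dot\phi=(h+b)\phi+k\bar\phi-n$. The operators $b,b',k,k'$ are bounded from $\frh^1$ to $\frh$ and from $\frh$ to $\frh^{-1}$. So each interaction term in which the difference falls on $Z$, $D$, $\chi$ or $\phi$ is $O(\|x\|_0)$ in $\cK^{-1}$. By \eqref{small}, the same holds for the terms containing $\delta b$, $\delta n$ or $\delta k-k[\delta Z]$. What remains is $\bH x+R_tx$.
\end{proof}

We measure the distance between the two solutions by $\cD:=\frac12(\alpha+\beta+\beta')$, where
\[
\alpha:=\lan\sx,\sG\sx\bar\sG'\ran,\qquad\beta:=\lan w,\Gamma w\ran,\qquad\beta':=\lan w,\Gamma'w\ran,\qquad w:=(u,-\bar u).
\]
This function is Lipschitz, and $\cD\ls\|x\|_0^2$. Conversely, $\alpha\ge\|\sx\|_{\cL^2}^2$ because $\sG,\sG'\ge1$. Put $a:=\s\bar u-\g u$ and $a':=\s'\bar u-\g'u$. Then
\begin{equation}\label{Gw}
\Gamma w=(-a,\ \bar a-\bar u),
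\end{equation}
so that $\re\lan(u,\bar u),\Gamma w\ran=-\|u\|^2$. The Cauchy-Schwarz inequality for $\Gamma\ge0$ gives $\|u\|^2\le2\|\Gamma\|\beta$. Thus $\|x\|_0^2\ls\cD$.

The next lemma contains the cancellation on which the proof rests.

\begin{lemma}\label{lem:id}
Let $\eta:=(\sG\sx\bar\sG'-\sS\bar\sx\sS')_{22}$ and
\[
Y:=-2(\sS\bar\sx\sS')_{11}+\chi'\eta^*\chi^T-2a\otimes\phi'-2a'\otimes\phi .
\]
Then
\begin{equation}\label{D-id}
\dot\cD=2\im\big(\cW(q,q)-\cW(p,p)\big)+\im\lan Y,\delta k\ran+O(\|x\|_0^2).
\end{equation}
\end{lemma}
\begin{proof}
We use the following rule: if $G=G^*$, $i\dot G=A^*G-GA$ and $i\dot\psi=A\psi+F$, then $\frac12\partial_t\lan\psi,G\psi\ran=\im\lan G\psi,F\ran$.

\textit{The term $\alpha$.} By \eqref{Ric},
\[
i\dot\sx=\sL\sx+\sx\sL'^T+F,\qquad F:=\delta\sh\,\sZ'+\sZ\,\overline{\delta\sh}+\delta\sk+\sZ\,\overline{\delta\sk}\,\sZ' .
\]
The rule, with $G=\sG\otimes\sG'$ and $A=\sL\otimes1+1\otimes\sL'$, gives $\frac12\dot\alpha=\im\lan\xi,F\ran$, where $\xi:=\sG\sx\bar\sG'$. By cyclicity of the trace and its invariance under transposition,
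\begin{align*}
\lan\xi,\delta\sh\,\sZ'+\sZ\,\overline{\delta\sh}\ran&=\tr\big((\sS'\bar\sx\sG+\sS\bar\sx\sG')\delta\sh\big)=2\cW(r,\delta\g^\phi),\\
\lan\xi,\sZ\,\overline{\delta\sk}\,\sZ'\ran&=\lan\delta\sk,\sS\bar\sx\sS'\ran .
\end{align*}
Hence the terms with $\delta\sk$ contribute $\im\lan\xi-\sS\bar\sx\sS',\delta\sk\ran$. By \eqref{dS}, the upper left block of $\xi-\sS\bar\sx\sS'$ is $\delta\s-2(\sS\bar\sx\sS')_{11}$. Its lower right block is $\eta$. The lower right block of $\delta\sk$ is $-\chi^T\overline{\delta k}\chi'$, up to $O(\|x\|_0)$ in $\cL^2$, and $\lan\eta,\chi^T\overline{\delta k}\chi'\ran=\lan\delta k,\chi'\eta^*\chi^T\ran$. Altogether,
\begin{equation}\label{al}
\tfrac12\dot\alpha=\im\Big(2\cW(r,\delta\g^\phi)+\big\lan\delta\s-2(\sS\bar\sx\sS')_{11}+\chi'\eta^*\chi^T,\delta k\big\ran\Big)+O(\|x\|_0^2).
\end{equation}

\textit{The terms $\beta$ and $\beta'$.} The equation for $u$ can be written in two ways:
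\begin{align*}
i\dot u&=(h+b)u+k\bar u+f,&f&:=\delta b\,\phi'+\delta k\,\bar\phi'-\delta n,\\
i\dot u&=(h+b')u+k'\bar u+f',&f'&:=\delta b\,\phi+\delta k\,\bar\phi-\delta n .
\end{align*}
The first one means $i\dot w=\cA^*w+(f,\bar f)$. By \eqref{Gam-eq}, \eqref{Gw} and the rule, $\frac12\dot\beta=\im\lan u-2a,f\ran$. Likewise, $\frac12\dot\beta'=\im\lan u-2a',f'\ran$. From \eqref{dn} we get $\im\lan u,\delta n\ran=\im\cW(p,p)$, and so
\begin{equation}\label{be1}
\im\lan u,f+f'\ran=\im\Big(2\cW(p,\delta\g^\phi)+\lan\delta(\phi\otimes\phi),\delta k\ran-2\cW(p,p)\Big).
\end{equation}
Since $\|Ma\|+\|Ma'\|\ls\|x\|_0$, estimate \eqref{small} gives
\begin{equation}\label{be2}
-2\im\big(\lan a,f\ran+\lan a',f'\ran\big)=-2\im\lan a\otimes\phi'+a'\otimes\phi,\delta k\ran+O(\|x\|_0^2).
\end{equation}

Now add \eqref{al}, \eqref{be1} and \eqref{be2}. The sum contains $\lan\delta\s^\phi,\delta k\ran=\lan\delta\s^\phi,W\delta\s^\phi\ran$ and $2\cW(q,\delta\g^\phi)=2\cW(q,q)+2\cW(q,q^*)$. As $\lan\delta\s^\phi,W\delta\s^\phi\ran$ and $\cW(q,q^*)$ are real, we arrive at \eqref{D-id}.
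\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) {[Uniqueness]}]
We bring \eqref{D-id} into the form \eqref{H2}.

\textit{The pairing term.} We have $Y=Y_t(x)$, where $Y_t(y)$ is real-linear in $y$. It is a finite sum of terms
\[
(A_1\sy^\sharp A_2)_{11}\qquad\text{and}\qquad(A_1y_3^\sharp)\otimes\psi ,
\]
with coefficients $A_1,A_2$, with $\psi\in\{\phi,\phi'\}$, and with $\sharp$ denoting an optional conjugation. (For the term with $\eta$, use $\chi'=\sZ'_{12}$ and $\chi^T=\sZ_{21}$.) In particular $\|Y\|_{\cH^1}\ls\|x\|_0$. By \eqref{small},
\[
\im\lan Y,\delta k\ran=\im\lan WY,\delta Z\ran+O(\|x\|_0^2)=\re\lan U_tx,x\ran+O(\|x\|_0^2),
\]
where $U_ty:=\big(\tfrac i2W(Y_t(y)+Y_t(y)^T),0,0\big)$. By Lemma~\ref{lem:bk}(1), a weight on one side of $\xi$ suffices to bound $W\xi$ in $\cH^{-1}$. Using $\cH^{-1}=M\cL^2+\cL^2M$ for the first line, we get
\begin{align*}
\|W(A_1\sy A_2)_{11}\|_{\cH^{-1}}&\ls\|A_1\|_{\cH^1}\|A_2\|_{\cH^1}\|y\|_{-1},\\
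\|W(A_1\sy A_2)_{11}\|_{\cH^{-1}}&\ls\min\big\{\|A_1\|_{\cL^2}\|A_2\|_{\cH^1},\ \|A_1\|_{\cH^1}\|A_2\|_{\cL^2}\big\}\|y\|_0 .
\end{align*}
The same bounds hold for $W((A_1y_3)\otimes\psi)$, with the $\frh$- and $\frh^1$-norms of $\psi$ in place of the norms of $A_2$. They imply \eqref{U}.

\textit{The Hartree-Fock term.} Write $q=q_0+q_1$ with $q_0:=\frac12((\sS+\sS')\bar\sx)_{11}+p$. In $q_1$ there is a coefficient on each side of $\bar\sx$, so $\|Mq_1M\|_{\cL^1}\ls\|x\|_0$. By Lemma~\ref{lem:bk}(3),
\[
\cW(q,q)-\cW(q_0,q_0)=\cW(q_1,q+q_0)=O(\|x\|_0^2).
\]
Regard $y=(y_1,y_2,y_3)$ as a row operator from $\frh\oplus\frh\oplus\mathbb C$ to $\frh$; then $|y|_s\ls\|y\|_s$ for $s=0,1$. We have $q_0^*=x\Phi_t^*$ and $p^*=x\Psi_t^*$, with the rows
\[
\Phi:=\big(\tfrac12(\sS+\sS')_{11},\ \tfrac12(\sS+\sS')_{12},\ \varphi\big),\qquad\Psi:=(0,0,\varphi).
\]
Hence $2\im(\cW(q_0,q_0)-\cW(p,p))=\re B_t(x,x)$ for the complex-bilinear form
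\[
B_t(y,y'):=2i\big(\cW(y\Phi_t^*,y'\Phi_t^*)-\cW(y\Psi_t^*,y'\Psi_t^*)\big).
\]
Since $|\Phi_t|_1\ls1$ and $|\Phi_t-\Phi_s|_0\ls\om(t,s)$, and likewise for $\Psi$, Lemma~\ref{lem:bk}(2) gives \eqref{B}.

Proposition~\ref{prop:abs} now shows that $x=0$. Thus $\phi=\phi'$ and $\Theta=\Theta'$, that is, $\rho=\rho'$ on $[0,T]$. Negative times follow by time reversal.
\end{proof}

\section{Existence of Solutions and Conservation Laws}\label{sec:ex}

We construct solutions by regularization and compactness. Let
\[
J=J_n:=(1+h/n)^{-1},\qquad W_n:=(J\otimes J)W(J\otimes J).
\]
The forms $W_n$ obey \eqref{W} with the same constants as $W$. They converge to $W$ strongly, as maps from $\frh^1\otimes\frh$ to $\frh^{-1}\otimes\frh$. The constants in this section do not depend on $n$ unless indicated. By $W^{(j)}$ we denote either a subsequence of $(W_n)$ or the constant sequence $W$, and by $\cE_j$ the corresponding energy.

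For $\lambda\ge1$, put $P:=1_{[0,\lambda]}(h)$ and $Q:=1-P$.

\begin{lemma}\label{lem:en}
\begin{enumerate}
\item[(1)] For each $N$ there is $\varepsilon_0\in(0,1)$ with the following property. For every $\lambda\ge1$ and all states with $\cN\le N$ and $\tr(Q\g^\phi)\le\varepsilon_0$, the energies for $W$ and $W_n$ are at least $\frac{1-\kappa}2\cT-C(N,\lambda)$.
\item[(2)] Let states $\rho_j$ converge to $\rho$ in $X^0$, and let $\cT(\rho_j)$ converge to a finite limit. Then $\rho$ is a state, $e:=\lim\cT(\rho_j)-\cT(\rho)\ge0$, and
\[
\liminf\cE_j(\rho_j)\ge\cE(\rho)+(1-\kappa)e .
\]
If $e=0$, then $\rho_j\to\rho$ in $X^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For symmetric $\xi\in\cH^1$, the difference of $\lan\xi,W\xi\ran$ and $\lan Q\xi Q,W(Q\xi Q)\ran$ is $\re\lan P\xi+Q\xi P,W(\xi+Q\xi Q)\ran$. So \eqref{W} gives
\begin{equation}\label{pair}
\tfrac12\lan\xi,W\xi\ran\ge-\kappa\|MQ\xi Q\|_{\cL^2}^2-C\sqrt\lambda\,\|\xi\|_{\cL^2}\|\xi\|_{\cH^1}.
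\end{equation}
Replacing one factor at a time in Lemma~\ref{lem:bk}(2), we also find
\begin{equation}\label{HF}
|\cW(AA^*,AA^*)-\cW(BB^*,BB^*)|\ls|A-B|_0\,(|A|_0+|B|_0)\,(|A|_1+|B|_1)^2 .
\end{equation}
Both inequalities hold for $W_n$ too.

(1) Apply \eqref{HF} with $A=(\g^\phi)^{1/2}$ or $A=\phi$, and $B=PA$. This gives $|\cJ|\ls\sqrt{\varepsilon_0N}\,\cT+\lambda N^2$. By \eqref{pair} and \eqref{sig}, the pairing energy is at least $-\kappa(1+\varepsilon_0)\cT-C(N,\lambda)\sqrt\cT$. The claim follows for small $\varepsilon_0$.

(2) For each $\lambda$, $\tr(hP\g_j^{\phi_j})\to\tr(hP\g^\phi)$. Hence $e\ge0$, $\rho$ is a state, and
\begin{equation}\label{tail}
\lim_{\lambda\to\infty}\lim_{j\to\infty}\tr(hQ\g_j^{\phi_j})=e .
\end{equation}
By the Powers-St\o rmer inequality $\|A^{1/2}-B^{1/2}\|_{\cL^2}^2\le\|A-B\|_{\cL^1}$, the square roots of $\g_j^{\phi_j}$ converge in $\cL^2$. So \eqref{HF} and the strong convergence of $W^{(j)}$ show that $\cJ_j(\rho_j)\to\cJ(\rho)$.

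Next, $\xi_j:=\s_j^{\phi_j}-\s^\phi$ tends to zero in $\cL^2$ and weakly in $\cH^1$. Therefore
\[
\lan\s_j^{\phi_j},W^{(j)}\s_j^{\phi_j}\ran=\lan\s^\phi,W\s^\phi\ran+\lan\xi_j,W^{(j)}\xi_j\ran+o(1).
\]
By \eqref{sig} and \eqref{tail}, $\limsup_\lambda\limsup_j\|MQ\xi_jQ\|_{\cL^2}^2\le e$. Now \eqref{pair} gives $\liminf\frac12\lan\xi_j,W^{(j)}\xi_j\ran\ge-\kappa e$, which proves the inequality.

If $e=0$, then \eqref{tail} and \eqref{sig} show that $\|MQ\phi_j\|$, $\|MQ\g_jM\|_{\cL^1}$ and $\|MQ\s_j\|_{\cL^2}$ tend to zero as $\lambda\to\infty$, uniformly in $j$. Together with convergence in $X^0$, this gives convergence in $X^1$.
\end{proof}

Fix a smooth $\theta:\R^d\to[0,1]$ which vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. For $r\ge1$, let $\theta_r(x):=\theta(x/r)$.

\begin{lemma}\label{lem:reg}
For each $R\ge1$ there are $t_*,K>0$ such that, if $\rho_0\in X^1_+$ and $\cT(\rho_0)\le R$, the HFB equations with interaction $W_n$ have a solution in $X^1_+$ on $[-t_*,t_*]$. It conserves $\cN$ and its energy, and for $r\ge1$
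\begin{equation}\label{apriori}
\cT(\rho_t)\le K,\qquad\tr(\theta_r\g_t^{\phi_t})\le\tr(\theta_r\g_0^{\phi_0})+K/r .
\end{equation}
\end{lemma}
\begin{proof}
In this proof $b$, $k$ and $\cE$ refer to $W_n$. Since $J$ maps $\frh^s$ to $\frh^{s+2}$, Lemma~\ref{lem:bk} gives
\[
\|Mb[A]M\|\le C_n\|M^{-1}AM^{-1}\|_{\cL^1},\qquad\|Mk[\xi]M\|_{\cL^2}\le C_n\|M^{-1}\xi M^{-1}\|_{\cL^2}.
\]
So the interaction terms define a continuous polynomial vector field on $X^1$. The free evolution is a strongly continuous group of isometries on $X^1$. The contraction principle yields a maximal mild solution, which persists as long as its $X^1$-norm stays bounded. It is a solution in the sense of Definition~\ref{def:sol}, and it lies in $X^1_+$ by Section~\ref{sec:coord}.

\textit{Energy.} Let $\psi:=b[\g]\phi+k\bar\phi$. Since the free evolution preserves $\cT$, Duhamel's formula gives
\[
\dot\cT=2\im\lan h\phi,\psi\ran+2\im\tr\big(h(b\g+k\bar\s)\big).
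\]
The solution is $C^1$ in $\frh^{-1}\times M\cL^1M\times M\cL^2M$, where $\cE-\cT$ is a continuous polynomial. Hence
\begin{align*}
\dot\cE-\dot\cT&=2\re\lan\psi,\dot\phi\ran+\tr(b\dot\g)+\re\lan k,\dot\s\ran\\
&=2\im\lan\psi,h\phi\ran+2\im\tr\big(b(h\g+k\bar\s)\big)-2\im\tr\big((h+b)k\bar\s\big).
\end{align*}
As $\tr((hb+bh)\g)$ is real, $\dot\cE=0$.

\textit{Particle number.} We have $i\partial_t\g^\phi=[h,\g^\phi]+\Xi-\Xi^*$ with $\Xi:=b\g^\phi-b[\pi_\phi]\pi_\phi+k\overline{\s^\phi}$. By Lemma~\ref{lem:bk}, $\|\Xi\|_{\cL^1}$ is bounded in terms of $\cT$. Write $\g^\phi=\sum_{i\ge0}\pi_{f_i}$ with $f_0=\phi$, and put $F_{ij}:=f_i\otimes f_j+f_j\otimes f_i$. Then
\begin{equation}\label{Fij}
\sum_{i,j}\|F_{ij}\|_{\cH^1}^2\le8\cN\cT,\qquad\|\s^\phi\|_{\cH^1}^2\le2(1+\cN)\cT .
\end{equation}
For a self-adjoint $A$ that is bounded on $\frh$ and $\frh^1$,
\begin{equation}\label{Xi}
\tr(A\Xi)=\tfrac12\sum_{(i,j)\ne(0,0)}\lan A_xF_{ij},W_nF_{ij}\ran+\lan A_x\s^\phi,W_n\s^\phi\ran .
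\end{equation}
For $A=1$ this is real, so $\cN$ is conserved.

\textit{The bound on $\cT$.} Take $\varepsilon_0$ from Lemma~\ref{lem:en}(1) with $N=R$, and $\lambda:=2R/\varepsilon_0$. Initially, $\tr(Q\g^\phi)\le\varepsilon_0/2$. As long as $\tr(Q\g^\phi)\le\varepsilon_0$, the conservation laws give $\cT\le C(R)$, and therefore $|\partial_t\tr(Q\g^\phi)|\le2\|\Xi\|_{\cL^1}\le C'(R)$. So this remains true for $|t|\le t_*:=\varepsilon_0/(2C'(R))$.

\textit{The bound at infinity.} By (a) and the IMS localization formula, $\theta_r$ is bounded on $\frh^1$. Moreover, $\lan f,[h,\theta_r]g\ran=\lan\nabla f,g\nabla\theta_r\ran-\lan f\nabla\theta_r,\nabla g\ran$, so $\|M^{-1}[h,\theta_r]M^{-1}\|\ls1/r$. Since $\|MJ\|^2\le n$, the operator $[J,\theta_r]=-\frac1nJ[h,\theta_r]J$ also has norm $\ls1/r$. The form $W$ commutes with multiplication by $\theta_r(x)$. Using \eqref{W} with the weight in $y$, we obtain
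\[
|\im\lan(\theta_r)_xF,W_nF\ran|=|\im\lan([J,\theta_r]\otimes J)F,W(J\otimes J)F\ran|\ls\|F\|_{\cH^1}^2/r .
\]
With \eqref{Fij} and \eqref{Xi}, this shows that $|\partial_t\tr(\theta_r\g^\phi)|\le C''(R)/r$.
\end{proof}

\begin{lemma}\label{lem:cpt}
Let $\rho^j$ be solutions in $X^1_+$ on $[-t_*,t_*]$ for the interactions $W^{(j)}$. Assume that they obey \eqref{apriori} and that their initial values converge in $X^0$. Then a subsequence converges in $C([-t_*,t_*];X^0)$ to a solution for $W$, which obeys \eqref{apriori}.
\end{lemma}
\begin{proof}
By Rellich's theorem, $(1-\theta_r)M^{-1}$ is compact. Hence \eqref{apriori} implies that for each $\varepsilon>0$ there is a real orthogonal projection $P_\varepsilon$ of finite rank such that $\tr((1-P_\varepsilon)\g^\phi)\le\varepsilon$ for all the states $\rho^j_t$. In view of \eqref{sig}, these states form a relatively compact subset of $X^0$. The curves $\rho^j$ are uniformly Lipschitz in the weaker norm of $\frh^{-1}\times\cH^{-1}\times\cH^{-1}$, and so they are equicontinuous in $X^0$. The Arzel\`a-Ascoli theorem provides a limit $\rho$, and \eqref{apriori} passes to it.

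Fix $t$, and let $b_j,k_j$ be the mean fields of $\rho^j_t$. By Lemma~\ref{lem:bk}(1), $k_jM^{-1}\to kM^{-1}$ weakly in $\cL^2$. Let $A_j$ and $A$ be the square roots of $\g^\phi$ for $\rho^j_t$ and $\rho_t$. Then $|A_j-A|_0\to0$ and
\[
A_jA_j^*-AA^*=(A_j-A)A_j^*+A(A_j-A)^* .
\]
By Lemma~\ref{lem:bk}(3), $\lan g,b_jf\ran\to\lan g,bf\ran$ for $f,g\in\frh^1$, and $b_jf$ is bounded in $\frh$. Thus $b_jf\to bf$ and $k_jf\to kf$ weakly in $\frh$. The same argument applies to $b[\g]$.

When tested against functions in $\frh^1$, each nonlinear term of \eqref{hfb1}--\eqref{hfb3} is the scalar product of such a weakly convergent vector, or its conjugate, with a strongly convergent one. By dominated convergence in $t$, $\rho$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) {[Existence and Conservation Laws]}]
Lemmata~\ref{lem:reg} and \ref{lem:cpt} give a solution on $[-t_*,t_*]$ which conserves $\cN$ and obeys \eqref{apriori}. By Lemma~\ref{lem:en}(2), it satisfies $\cE(\rho_t)\le\cE(\rho_0)$. By (ii), the local solutions combine into a maximal one. Since $t_*$ depends only on a bound for $\cT$, we have $\cT\to\infty$ at a finite endpoint of $I$.

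Restart the construction at any time $s$ in a compact subinterval of $I$. By uniqueness, $\cE(\rho_t)\le\cE(\rho_s)$ whenever $|t-s|$ is small, uniformly in $s$. Exchanging $s$ and $t$ shows that $\cE$ is constant.

Finally, let $t_j\to t$. Along any subsequence on which $\cT(\rho_{t_j})$ converges, Lemma~\ref{lem:en}(2) and energy conservation give $e=0$. Hence $\rho_{t_j}\to\rho_t$ in $X^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv) {[Continuous Dependence]}]
We may assume that $0\in I'$. Let $t_*$ correspond to $R:=1+\sup_{I'}\cT(\rho_t)$. For large $j$, the solutions $\rho^j$ obey \eqref{apriori} on $[-t_*,t_*]$. By Lemma~\ref{lem:cpt} and (ii), they converge to $\rho$ in $C([-t_*,t_*];X^0)$. If $t_j\to t$ in this interval, then
\[
\cE(\rho^j_{t_j})=\cE(\rho^j_0)\to\cE(\rho_0)=\cE(\rho_t).
\]
Lemma~\ref{lem:en}(2) gives $\rho^j_{t_j}\to\rho_t$ in $X^1$, so the convergence is uniform in $X^1$. Finitely many such steps cover $I'$.
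\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v) {[Global Existence]}]
With $F_{ij}$ as in \eqref{Fij}, we have $\cJ=\frac14\sum_{(i,j)\ne(0,0)}\lan F_{ij},WF_{ij}\ran$. By \eqref{W} and \eqref{Fij}, every state satisfies
\begin{equation}\label{coerc}
\cE\ge\cT-2\kappa\cN\cT-\kappa(1+\cN)\cT=\big(1-\kappa(1+3\cN)\big)\cT .
\end{equation}
If the bracket is positive, the conservation laws bound $\cT$ on $I$, and (iii) gives $I=\R$. If every $\kappa>0$ is allowed, choose $\kappa<(1+3\cN(\rho_0))^{-1}$ before adding the constant to $V$.
\end{proof}

\appendix

\section{Optimality of the hypotheses}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
(1) If (b) holds, the two inequalities follow from \eqref{coerc}, \eqref{W} and \eqref{Fij} for small $N_0$.

Conversely, let $\xi\in C_c^\infty(\R^{2d})$ be symmetric. Then $\rho=(0,\varepsilon^2\xi\bar\xi,\varepsilon\xi)$ is a state, because $\s(1+\bar\g)^{-1}\bar\s\le\s\bar\s=\g$. For this state,
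\[
\cN=\varepsilon^2\|\xi\|_{\cL^2}^2,\qquad\cT=\tfrac{\varepsilon^2}2\|\xi\|_{\cH^1}^2,\qquad\cE=\cT+\tfrac{\varepsilon^2}2\lan\xi,W\xi\ran+O(\varepsilon^4).
\]
We may assume that $c<1$. Letting $\varepsilon\to0$, we obtain \eqref{cond-b} with $\kappa=1-c$, and $|\lan\xi,W\xi\ran|\ls\|\xi\|_{H^1}^2$.

The choice $\xi=F(x+y)g(x-y)$ gives $|\int v|g|^2|\ls\|g\|_{H^1}^2$ for even $g\in C_c^\infty$. For general $f\in C_c^\infty$, apply this to
\[
g(x):=\big(|f(x)|^2+|f(-x)|^2+\varepsilon^2\zeta(x)^2\big)^{1/2},
\]
where $\zeta\ge0$ is an even cutoff function equal to $1$ near the support of $f$. We have $\|g\|_{H^1}^2\le2\|f\|_{H^1}^2+\varepsilon^2\|\zeta\|_{H^1}^2$, and $\int vg^2\to2\int v|f|^2$ as $\varepsilon\to0$. This proves (b).

(2) Under (b), $\cE$ is finite on $X^1$. Conversely, if $v\ge0$, all interaction terms in $\cE$ are nonnegative. Finiteness of $\cE(0,\xi\bar\xi,\xi)$ then implies that $v(x-y)^{1/2}\xi\in L^2$ for all symmetric $\xi\in H^1$. By the closed graph theorem, $\lan\xi,W\xi\ran\ls\|\xi\|_{H^1}^2$, and we conclude as in (1).

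(3) Hardy's inequality in the variable $x-y$ gives $|x-y|^{-2}\le2(d-2)^{-2}(-\Delta_x-\Delta_y)$, which proves (b). If $f$ is an $H^1$-solution of the Hartree equation
\[
i\dot f=-\Delta f+2(v*|f|^2)f,
\]
then $(0,\pi_f,0)$ solves \eqref{hfb1}--\eqref{hfb3}. For data in $C_c^\infty$, the virial identity for this equation \cite[Sect.~6.5]{Ca} reads
\[
\partial_t^2\|xf\|^2=8\Big(\|\nabla f_0\|^2+\int(v*|f_0|^2)|f_0|^2\Big).
\]
Take $f_0=\sqrt N f_*$ with a fixed normalized $f_*\in C_c^\infty$. The right side is negative once $\kappa N$ exceeds a constant $C_d$. The Hartree solution then cannot be global, and its $H^1$-norm blows up in finite time.
\end{proof}

\end{document}
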